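\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Z{\mathbb{Z}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Rigidity of Gilbreath arrays]{Gilbreath's conjecture: a rigidity theorem\\ and a reduction to the primes modulo $4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gilbreath's conjecture predicts that every row of iterated absolute differences of the primes begins with $1$. Chase, Hunter and Tao showed that this holds for all large rows under three hypotheses: a Cram\'er type bound on prime gaps, the absence of long blocks of zeroes, and the absence of long shallow $\{0,d\}$-valued blocks. We show that for a set of rows of density one, it follows from a single pseudorandomness hypothesis on the residues of the primes modulo $4$. We also prove that for any increasing integer sequence $s_n$ with gaps $O(n^{1/200})$, and almost every $\alpha>0$, the sequence $\lfloor \alpha s_n\rfloor$ eventually has the Gilbreath property. Both results come from a rigidity theorem: in an array with entries at most $D$ and no block of $L$ zeroes, the bottom entry can exceed $1$ only if essentially the whole row at depth $4D^3L$ has a common factor.
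\end{abstract}

\maketitle

\section{Introduction}

\subsection{Gilbreath arrays}

Let $a_1,a_2,\dots$ be a finite or infinite sequence of non-negative integers. Its \emph{Gilbreath array} consists of the numbers $A(l,r)$, $1\le l\le r$, defined by
\begin{equation}\label{recur}
A(l,l)=a_l,\qquad A(l,r)=|A(l,r-1)-A(l+1,r)|\quad (l<r).
\end{equation}
Thus $A(l,r)$ is what remains of $a_l,\dots,a_r$ after taking absolute differences $r-l$ times. We call $r-l$ the \emph{depth} of this entry. The entries of a given depth form a \emph{row}, and those with a given $l$ form the \emph{$l^{\mathrm{th}}$ diagonal}.

Let $p_1<p_2<\dots$ be the primes and $g_j\coloneqq p_{j+1}-p_j$. We call the array generated by $g_1,g_2,\dots$ the \emph{prime array}. Its first diagonal is odd, and all its other entries are even. The conjecture of Proth and Gilbreath is that $A(1,n)=1$ for every $n$. Odlyzko \cite{odlyzko} checked this for the primes below $10^{13}$; see \cite{mathworld} for later computations. Random analogues were proved by Chase \cite{chase}, by Chase, Hunter and Tao \cite{cht} for the Cram\'er model, and by Perez Ibarra and Flores Rodriguez \cite{pf} for Granville's model.

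For the primes themselves, the closest earlier result is the deterministic criterion \cite[Theorem 1.6]{cht}. Informally, after the gaps are divided by two, it gives the conjecture for large rows provided that
\begin{itemize}
\item[(i)] the prime gaps obey a bound of Cram\'er type;
\item[(ii)] the array has no long block of zeroes; and
\item[(iii)] the array has no $\{0,d\}$-valued block, $d\ge2$, that is much longer than it is deep.
\end{itemize}
All three statements are open. One can approach (ii), and (iii) for even $d$, through parity, since \eqref{recur} is linear modulo $2$. For odd $d$ there is no such linearity, and a common factor can appear in the array without being visible in the data:
$$
\begin{array}{ccccccccccc}
0&&1&&5&&4&&0&&4\\
&1&&4&&1&&4&&4&\\
&&3&&3&&3&&0&&\\
&&&0&&0&&3&&&\\
&&&&0&&3&&&&\\
&&&&&3&&&&&
\end{array}
$$

\subsection{Gilbreath's conjecture for almost all rows}

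Our first result is that, for almost all rows, a hypothesis of the linear kind is enough. Let $\chi$ be the non-principal character modulo $4$. For even $x,y$ one has $|x-y|\equiv x+y \pmod 4$, and for $j\ge2$ one has $(-1)^{g_j/2}=\chi(p_j)\chi(p_{j+1})$. So in the prime array, for $l\ge2$ and $i\ge1$,
\begin{equation}\label{mod4}
4\mid A(l,l+i-1)\iff \prod_{t=0}^{i}\chi(p_{l+t})^{\binom it}=1.
\end{equation}
The following is therefore a statement about the signs $\chi(p_2),\chi(p_3),\dots$ alone.

\begin{hypothesis}[Pseudorandomness modulo $4$]\label{hyp}
There is a constant $C$ with the following property. For all integers $l\ge2$ and $L,N\ge1$, the number of $r\in[l+L-1,N]$ for which the entries $A(l,r-L+1),\dots,A(l,r)$ of the prime array are all divisible by $4$ is at most $CNL^{-100}$.
\end{hypothesis}

Random signs would give about $N2^{-L}$ such $r$; see Remark \ref{random-rem}. Numerical evidence that the diagonals resemble coin tosses is given in \cite{salvia,bcz}.

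\begin{theorem}[Gilbreath for almost all rows]\label{thm-rows}
Assume Hypothesis \ref{hyp}. Then in the prime array one has $A(1,n)=1$ for all $n$ outside a set of natural density zero.
\end{theorem}

Nothing resembling (i), (iii) or the Hardy--Littlewood conjectures is assumed here. Their place is taken by two known theorems: Heath-Brown's mean square bound for prime gaps \cite{hb}, and Shiu's theorem on strings of congruent primes \cite{shiu}.

This falls short of Gilbreath's conjecture in two ways. We cannot prove Hypothesis \ref{hyp}, and we cannot remove the exceptional set (see Remark \ref{limit-rem}).

\begin{remark}\label{random-rem}
If the $\chi(p_j)$ in \eqref{mod4} are replaced by independent uniform signs, then Hypothesis \ref{hyp} holds almost surely. Indeed, for fixed $l$ each product involves a new sign, so the products are again independent and uniform. By the Borel--Cantelli lemma, almost surely the following holds for all large $N$ and all $l\le N$. The count is zero when $L>10\log N$, by the union bound. It is at most $N2^{-L}+N^{2/3}$ when $L\le 10\log N$, by Hoeffding's inequality applied to each residue class of $r$ modulo $L$.
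\end{remark}

\subsection{Gilbreath's conjecture for almost all dilates}

Croft and others suggested that the Gilbreath phenomenon should occur for any sequence with the right parities and small gaps \cite[\S A10]{guy}. Eppstein \cite{eppstein} showed that this is false, even for gaps that grow arbitrarily slowly. Our second result says that it becomes true after a generic dilation.

\begin{theorem}[Gilbreath for almost all dilates]\label{thm-dilates}
Let $s_1<s_2<\dots$ be positive integers with $s_{n+1}-s_n\ll n^{1/200}$. For $\alpha>0$, form the Gilbreath array of
$$a_j\coloneqq\lfloor\alpha s_{j+1}\rfloor-\lfloor\alpha s_j\rfloor .$$
Then for almost every $\alpha$ one has $A(1,n)\in\{0,1\}$ for all sufficiently large $n$. In fact the exceptional $\alpha$ form a set of Hausdorff dimension less than one.
\end{theorem}

No randomness is required of $s_n$. The theorem applies unconditionally to the $k$-free numbers and, by Brun's sieve, to the integers with at most $k$ prime factors, once $k$ is large enough. It applies to the odd primes under a weak form of Cram\'er's conjecture. For the odd primes, the assertion that $A(1,n)\in\{0,1\}$ for all $n$ when $\alpha=1/2$ is equivalent to Gilbreath's conjecture.

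\subsection{Deterministic analysis}

Both theorems rest on the following inverse theorem, or on its local form, Proposition \ref{local}.

\begin{theorem}[Rigidity]\label{thm-rigid}
Let $D,L\ge1$ be integers, put $T\coloneqq4D^3L$, and let $N>3T$. Let $a_1,\dots,a_N\in\{0,\dots,D\}$. Suppose that no row of the resulting array contains $L$ consecutive zeroes, and that $A(1,N)\ge2$. Then there is an integer $q$ with $A(1,N)\le q\le D$ such that
$$q\mid A(l,r)\qquad\text{whenever } l>T,\quad r\le N-T,\quad r-l\ge T.$$
\end{theorem}

For comparison, \cite[Theorem 1.6]{cht} requires $N\gg D^5L$. It produces a $\{0,d\}$-valued block at one of about $\log_2D$ scales, with a ratio of length to depth that is only guaranteed to be about $N^{1/\log_2D}$. In Theorem \ref{thm-rigid} the obstruction is a single congruence, which holds on the whole array apart from margins whose width is independent of $N$. It can therefore be refuted at a place of our choosing.

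For the primes we obtain an inverse theorem with no assumption on gaps.

\begin{theorem}[Inverse theorem for the primes]\label{thm-primes}
Let $X$ be a sufficiently large integer and let $N\ge4X$. If $A(1,N)\ne1$ in the prime array, then at least one of the following holds.
\begin{itemize}
\item[(a)] The array of $g_1,\dots,g_N$ has a row with $\lceil X^{1/25}\rceil$ consecutive zeroes.
\item[(b)] Some integer $3\le q\le X^{1/3}$ divides $A(l,r)$ whenever $l\ge2X$, $r\le N-X$ and $r-l\ge X$.
\end{itemize}
\end{theorem}

For instance, if blocks of zeroes have polylogarithmic length, then a single suitably placed entry $2$, computed from the first $\log^{O(1)}N$ primes, forces $A(1,N)=1$. We have not tried to optimize any of the exponents in this paper.

Here is the idea behind Theorem \ref{thm-rigid}. The maximum of the array below a moving point can decrease at most $D$ times. Wherever it stays equal to $d$ for a while, we find a triangle of multiples of $d$. Such a triangle extends upwards beyond the region that produced it. If it overlaps an earlier $\{0,e\}$-valued region, then $d$ divides $e$, and the two merge into a larger triangle of multiples of $d$. Repeating this carries one common factor across the array.

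For Theorem \ref{thm-rows} we show that, for most $n$, the margins can be shrunk to a bounded size. The last prime of a long congruent string then contradicts any common factor $q\ge3$. For Theorem \ref{thm-dilates} we show that a small change in $\alpha$ usually destroys both obstructions.

\subsection{Sources and AI disclosure}

The deterministic analysis builds on \cite[\S5]{cht}. Lemma \ref{maxima} is a form of the parentage lemmas in \cite{chase} and \cite[Lemma 3.8]{cht}. Lemma \ref{erosion} is a weighted variant of coarse monotonicity \cite[Lemma 5.2]{cht}. The model for Proposition \ref{local} is the ``small or huge'' dichotomy \cite[Lemma 5.8]{cht}. Section \ref{dilates-sec} uses the parity and separation observations of \cite[Lemma 3.5]{chase} and \cite[Lemmas 3.10, 3.11]{cht}. Gap bounds and parity information are also combined in a recent finite verification reported in \cite{mathworld}.

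This paper was written by an AI system.

\section{Notation}

We write $X\ll Y$ or $X=O(Y)$ if $|X|\le CY$ for a constant $C$. Except where they contain the real parameter $\alpha$ or fractions, intervals are intervals of integers.

\subsection{The array of locations}

A \emph{location} is a pair $(l,r)$ with $1\le l\le r$, and its \emph{value} is $A(l,r)$. (These coordinates are the left and right positions of \cite{cht}.) A set of locations is \emph{$S$-valued} if all of its values lie in $S$. We use the following objects.
\begin{itemize}
\item For $\lambda\ge1$ and $0\le\tau\le\rho-\lambda$, the \emph{triangle}
$$\nabla(\lambda,\rho,\tau)\coloneqq\{(l,r): l\ge\lambda,\ r\le\rho,\ r-l\ge\tau\}$$
has \emph{bottom vertex} $(\lambda,\rho)$, \emph{top depth} $\tau$, and \emph{sidelength} $\rho-\lambda-\tau+1$. Its three \emph{sides} are the subsets on which one of the three inequalities is an equality.
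\item The \emph{hull} of a finite non-empty set of locations is the smallest triangle containing it, namely $\nabla(\min l,\max r,\min(r-l))$.
\item Two locations are \emph{adjacent} if they differ by $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,1)$. Connectedness refers to this relation. Triangles are connected.
\item A set of locations is \emph{$L$-regular} if it contains no $\{0\}$-valued triangle of sidelength $L$. In particular, an array with no $L$ consecutive zeroes in any row is $L$-regular.
\item A \emph{rectangle} is a set $R=[l_0,l_1]\times[r_0,r_1]$ of locations, so that $l_1\le r_0$. The \emph{cone} of $(l,r)\in R$ is $[l_0,l]\times[r,r_1]$. The \emph{envelope} $\Phi(l,r)$ of $R$ is the maximum of $A$ on this cone.
\end{itemize}
The envelope is non-decreasing in $l$, non-increasing in $r$, and everywhere at least $A(l_0,r_1)$.

\subsection{The difference process}

From \eqref{recur} we have $A(l,r)\le\max(a_l,\dots,a_r)$. Also, if two of the three numbers in \eqref{recur} are multiples of $q$, then so is the third. The next lemma is the form in which we use this.

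\begin{lemma}[Filling]\label{hull}
If a finite connected set $\Omega$ of locations is $q\Z$-valued, then so is its hull.
\end{lemma}

\begin{proof}
Among the $q\Z$-valued triangles that meet $\Omega$ and lie in its hull, choose a maximal one $\nabla$. (A single location is a triangle.) It suffices to show that $\Omega\subset\nabla$. If not, there are adjacent locations $z\in\Omega\cap\nabla$ and $z'\in\Omega\setminus\nabla$.

The step from $z$ to $z'$ lowers exactly one of the quantities $l$, $-r$, $r-l$, and lowers it by one. So the hull of $\nabla\cup\{z'\}$ consists of $\nabla$ and one new side, which contains $z'$. Any two consecutive locations on this side, together with a location of $\nabla$, form a triple as in \eqref{recur}. Starting from $z'$, we see that the whole side is $q\Z$-valued. This contradicts maximality.
\end{proof}

\begin{lemma}[Maxima]\label{maxima}
Let $\nabla$ be an $L$-regular triangle of sidelength $L+1$ with bottom vertex $(l,r)$. Suppose that $d\coloneqq A(l,r)\ge1$ is the largest value on $\nabla$. Then $\nabla$ is $\{0,d\}$-valued, and there are $i,j\in[1,L]$ with $A(l,r-i)=A(l+j,r)=d$.
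\end{lemma}

\begin{proof}
If $0\le x,y\le d$ and $|x-y|=d$, then one of $x,y$ equals $d$. So a path of locations of value $d$ joins $(l,r)$ to the top side of $\nabla$. Its hull is $\nabla$, which is therefore $\{0,d\}$-valued by Lemma \ref{hull}.

If $A(l,r-i)=0$ for all $i\in[1,L]$, then Lemma \ref{hull} with $q=0$ gives a $\{0\}$-valued triangle of sidelength $L$ inside $\nabla$, which is impossible. The same argument applies to the locations $(l+j,r)$.
\end{proof}

\section{Deterministic arguments}

\subsection{Erosion}

We first show that large initial values do not affect the size of the array below a point that is far enough from them.

\begin{lemma}[Erosion]\label{erosion}
Let $h\ge0$ and $1\le c\le N$ be integers, and suppose that $\nabla(1,N,0)$ is $L$-regular. Assume that
$$|j-c|>(a_j-h)L\qquad\text{for every } j\le N \text{ with } a_j>h.$$
Then the rectangle $[1,c]\times[c,N]$ is $\{0,\dots,h\}$-valued.
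\end{lemma}

\begin{proof}
For $k\ge0$, let $R_k$ be the set of $(l,r)\in\nabla(1,N,0)$ with $l\le c+kL$ and $r\ge c-kL$. We show by downward induction that $A\le h+k$ on $R_k$. This is clear for large $k$, and the case $k=0$ is the lemma.

Suppose that $A\le d\coloneqq h+k+1$ on $R_{k+1}$, but that $R_k$ contains a location $(l,r)$ of value $d$. Choose one of least depth. By hypothesis, $a_j<d$ whenever $|j-c|\le(k+1)L$. Hence $r>c+(k+1)L$ or $l<c-(k+1)L$. In both cases $r-l>L$, and the triangle of sidelength $L+1$ with bottom vertex $(l,r)$ lies in $R_{k+1}$.

Lemma \ref{maxima} now gives locations $(l,r-i)$ and $(l+j,r)$ of value $d$ and smaller depth. The former lies in $R_k$ in the first case, and the latter lies in $R_k$ in the second. This contradicts the choice of $(l,r)$.
\end{proof}

\subsection{Plateaus}

Next, a stretch on which the envelope is constant produces a triangle with a common factor. This triangle need not be contained in the rectangle.

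\begin{lemma}[Plateaus]\label{plateau}
Let $R$ be an $L$-regular rectangle with envelope $\Phi$. Let $(l,r),(l',r')\in R$ satisfy $l-l'\ge L$, $r'-r\ge L$ and $(l-l')+(r'-r)\ge3L$. If
$$\Phi(l,r)=\Phi(l',r')=d\ge1,$$
then $\nabla(l',r',r-l+3L)$ is $d\Z$-valued.
\end{lemma}

\begin{proof}
Suppose that $(x,y)\in R$ has value $d$, with $x\le l-L$ and $y\ge r+L$. The triangle of sidelength $L+1$ with bottom vertex $(x,y)$ lies in the cone of $(l,r)$, so Lemma \ref{maxima} applies to it. We may therefore move from $(x,y)$ to another location of value $d$, along a $\{0,d\}$-valued path, in either of two ways: by decreasing $y$ by at most $L$, or by increasing $x$ by at most $L$.

Start at a location of value $d$ in the cone of $(l',r')$. Make moves of the first kind until $r+L\le y<r+2L$, and then moves of the second kind until $x>l-L$. The resulting path is $d\Z$-valued and ends at depth less than $r-l+3L$. Its hull contains the required triangle, so Lemma \ref{hull} finishes the proof.
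\end{proof}

\subsection{Rigidity}

\begin{proposition}[Rigidity in a rectangle]\label{local}
Let $D,L\ge1$, $T\coloneqq4D^3L$ and $1\le l_0\le c-T$. Suppose that $R=[l_0,c]\times[c,N]$ is $L$-regular and $\{0,\dots,D\}$-valued, and that $A(l_0,N)\ne0$. Let $\Phi$ be the envelope of $R$. Then for every $n\in[c+T,N-T]$ there are $\lambda\in[l_0,c-L]$ and $\rho\in[n,n+T]$ such that
$$\nabla(\lambda,\rho,T)\text{ is $q\Z$-valued, where } q\coloneqq\Phi(\lambda+L,\rho-L).$$
\end{proposition}

\begin{proof}
Put $K\coloneqq4DL$ and $H\coloneqq DK$, so that $T=DH$. The envelope takes values in $[1,D]$.

\emph{Step 1: a first triangle.} The envelope is non-increasing along the $D+1$ locations $z_i\coloneqq(c-iH,c+iL)$, $0\le i\le D$. So $\Phi(z_i)=\Phi(z_{i+1})=e_0$ for some $i<D$ and some $e_0$. Write $z_{i+1}=(\lambda,\rho_0)$, and note that $l_0\le\lambda\le c-H$ and $c+L\le\rho_0<n$. By Lemma \ref{plateau}, $\nabla(\lambda,\rho_0,\tau)$ is $e_0\Z$-valued, where
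\begin{equation}\label{tau}
\tau\coloneqq i(H+L)+3L=\rho_0-\lambda-H+2L.
\end{equation}
We have $\tau\le T-H+(D+2)L\le T$.

From now on $\lambda$ and $\tau$ are fixed. Call a pair $(e,\rho)\in[1,D]\times[\rho_0,N]$ \emph{admissible} if
\begin{equation}\label{adm}
\nabla(\lambda,\rho,\tau)\text{ is $e\Z$-valued}\qquad\text{and}\qquad\Phi(\lambda+eK,\rho-L)\le e.
\end{equation}
Since $z_i=(\lambda+DK,\rho_0-L)$, the pair $(e_0,\rho_0)$ is admissible.

\emph{Step 2: extension.} We claim that if $(e,\rho)$ is admissible and $\rho<n$, then there is an admissible pair $(d,\rho')$ with $\rho<\rho'\le\rho+DL$.

The $e+1$ locations
$$w_j\coloneqq(\lambda+(e-j)K,\ \rho+jL),\qquad 0\le j\le e,$$
lie in $R$. Along them the envelope is non-increasing, with values in $[1,e]$. Let $j<e$ be the first index with $\Phi(w_j)=\Phi(w_{j+1})$, and let $d$ be this common value. As the earlier steps were strict decreases,
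\begin{equation}\label{drop}
d\le e-j.
\end{equation}
Write $w_{j+1}=(x,\rho')$. By Lemma \ref{plateau}, the triangle
$$\nabla'\coloneqq\nabla(x,\rho',\rho'-x-K+2L)$$
is $d\Z$-valued.

Let $\nabla''\coloneqq\nabla(x,\rho,\rho-x-L+1)$, a triangle of sidelength $L$. It has three properties.
\begin{itemize}
\item It lies in $\nabla'$, because $\rho'-K+2L\le\rho+(D+2)L-4DL\le\rho-L$.
\item It lies in $\nabla(\lambda,\rho,\tau)$, because $\lambda\le x\le\lambda+H-K$, so that \eqref{tau} gives $\tau\le\rho-x-K+2L\le\rho-x-L$.
\item It lies in the cone of $(\lambda+eK,\rho-L)$, because $x+L\le\lambda+eK$.
\end{itemize}
By \eqref{adm} and the last two properties, $\nabla''$ is $\{0,e\}$-valued. By regularity it attains $e$. The first property then gives $d\mid e$.

The union of $\nabla'$ and $\nabla(\lambda,\rho,\tau)$ is thus connected and $d\Z$-valued. By Lemma \ref{hull}, $\nabla(\lambda,\rho',\tau)$ is $d\Z$-valued. Finally, \eqref{drop} gives
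$$\Phi(\lambda+dK,\rho'-L)\le\Phi(w_j)=d.$$
So $(d,\rho')$ is admissible, as claimed.

\emph{Step 3: conclusion.} Iterating Step 2, we reach an admissible pair $(q,\rho)$ with $n\le\rho\le n+DL$. Since $\tau\le T$, the triangle $\nabla(\lambda,\rho,T)$ is $q\Z$-valued. By \eqref{adm}, we have $\Phi(\lambda+L,\rho-L)\le q$. For the reverse inequality, consider the triangle of sidelength $L$ with bottom vertex $(\lambda,\rho)$. It lies both in $\nabla(\lambda,\rho,\tau)$ and in the cone of $(\lambda+L,\rho-L)$, so by regularity this cone contains a non-zero multiple of $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rigid}]
Apply Proposition \ref{local} with $l_0=1$, $c=T+1$ and $n=N-T$. Every value of the envelope lies between $A(1,N)$ and $D$.
\end{proof}

\subsection{The prime array}

Proposition \ref{local} needs $D$ to be smaller than the cube root of the width of the rectangle. No such bound is known for individual prime gaps, but Lemma \ref{erosion} lets us use an average bound instead. Heath-Brown \cite{hb} proved that $\sum_{p_j\le x}g_j^2\ll_\eps x^{23/18+\eps}$ for every $\eps>0$; see \cite{stadlmann} for a later improvement. Since $p_j\ll j\log(2j)$, this gives
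\begin{equation}\label{meansquare}
\sum_{j\le x}g_j^2\ll x^{1.278}.
\end{equation}
To a large integer $X$ we associate the parameters
\begin{equation}\label{params}
L\coloneqq\lceil X^{1/25}\rceil,\qquad D\coloneqq\lfloor X^{0.319}\rfloor,\qquad T\coloneqq4D^3L.
\end{equation}
Then $T\ll X^{0.997}$, so that $L\le T\le X/10$ for large $X$.

\begin{lemma}[A rectangle with small values]\label{quiet}
Let $X$ be sufficiently large and let $N\ge4X$. If the triangle $\nabla(1,N,0)$ of the prime array is $L$-regular, then $[1,c]\times[c,N]$ is $\{0,\dots,D\}$-valued for some $c\in[X,2X]$.
\end{lemma}

\begin{proof}
By Lemma \ref{erosion}, it suffices to find $c\in[X,2X]$ such that $|j-c|>g_jL$ whenever $g_j>D$. For $j>4X$ this holds for every such $c$, since \eqref{meansquare} gives $g_jL\ll j^{0.68}$ while $j-c>j/2$. Each $j\le4X$ with $g_j>D$ rules out at most $3g_jL\le3Lg_j^2/D$ values of $c$. By \eqref{meansquare}, the total number ruled out is
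$$\ll X^{0.04+1.278-0.319}=X^{0.999},$$
so some value of $c$ remains.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-primes}]
Suppose that (a) fails. Take $c$ from Lemma \ref{quiet}, and apply Proposition \ref{local} with $l_0=1$ and $n=N-T$. The resulting triangle contains $\nabla(2X,N-X,X)$, and $A(1,N)\le q\le D$. Since $A(1,N)$ is odd and not $1$, we have $q\ge3$. This is (b).
\end{proof}

\section{Proof of Theorem \ref{thm-rows}}

In this section $A$ is the prime array, Hypothesis \ref{hyp} is assumed, and constants may depend on its constant $C$. The first diagonal has no zeroes. So for all $l,L,N\ge1$,
\begin{equation}\label{runs}
\#\{r\le N: A(l,r-L+1)=\dots=A(l,r)=0\}\le CNL^{-100}.
\end{equation}
This is the only consequence of the hypothesis that we use. A $\{0\}$-valued triangle has a run of zeroes along its left side, so for large $X$,
\begin{equation}\label{regular}
\nabla(1,N,0)\text{ is $\lceil X^{1/25}\rceil$-regular whenever }N\le X^{3.9}.
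\end{equation}

\subsection{Raising the top of a triangle}

If a triangle with a common factor comes close to the first diagonal, then it also comes close to the top row, and the factor is small.

\begin{lemma}[Raising the top]\label{raise}
Let $W$ be sufficiently large, let $q\ge1$, and suppose that $\nabla(W,N,\tau)$ is $q\Z$-valued, where $N\ge20\max(W,\tau)$. Then $q\le W^{1/3}$, and $\nabla(W,N,W)$ is $q\Z$-valued.
\end{lemma}

\begin{proof}
Let $Y\ge W$ be the least integer such that $\nabla(W,N,Y)$ is $q\Z$-valued. Then $N\ge20Y$. Define $L,D,T$ by \eqref{params} with $X=4Y$, so that $L\le T<Y$ and $D\le Y^{1/3}$. By \eqref{regular}, $\nabla(1,20Y,0)$ is $L$-regular.

The triangle of sidelength $L$ with bottom vertex $(W,20Y)$ therefore contains a location $(l_0,N')$ of non-zero value. Here $W\le l_0\le2Y$ and $19Y\le N'\le20Y$. By Lemma \ref{quiet}, the rectangle $[l_0,c]\times[c,N']$ is $\{0,\dots,D\}$-valued for some $c\in[4Y,8Y]$. Apply Proposition \ref{local} to it with $n=18Y$. We obtain a $q'\Z$-valued triangle $\nabla(\lambda,\rho,T)$, where $1\le q'\le D$ and $q'$ is the value of some location in
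$$[W,8Y]\times[17Y,20Y].$$
This last rectangle also contains $(\lambda,\rho)$, and it lies in $\nabla(W,N,Y)$. Hence $q\mid q'$, and in particular $q\le Y^{1/3}$.

The triangles $\nabla(\lambda,\rho,T)$ and $\nabla(W,N,Y)$ meet, and both are $q\Z$-valued. By Lemma \ref{hull}, so is $\nabla(W,N,T)$. Since $T<Y$, the minimality of $Y$ forces $Y=W$.
\end{proof}

\subsection{Strings of congruent primes}

Shiu's theorem \cite{shiu} states that if $(a,q)=1$, then there are arbitrarily long strings of consecutive primes all congruent to $a$ modulo $q$.

\begin{lemma}[No common factor at bounded depth]\label{shiu-lemma}
Let $q\ge3$ and $W\ge1$. If $N$ is sufficiently large depending on $q$ and $W$, then $\nabla(W,N,W)$ is not $q\Z$-valued.
\end{lemma}

\begin{proof}
Take a string of $2W+1$ consecutive primes congruent to $1$ modulo $q$, and extend it to the right as far as possible. It ends, since infinitely many primes are congruent to $-1$. Thus there is $r>2W$ such that $q$ divides $g_{r-W},\dots,g_{r-1}$ but not $g_r$.

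The triangle $\nabla(r-W,r-1,0)$ is $q\Z$-valued, and $(r-W,r)$ is adjacent to its bottom vertex. If $q$ divided $A(r-W,r)$, then Lemma \ref{hull} would give $q\mid A(r,r)=g_r$. So $q\nmid A(r-W,r)$. This location lies in $\nabla(W,N,W)$ once $N\ge r$.
\end{proof}

\subsection{Good rows}

Fix a large integer $W$, and let $M$ be sufficiently large depending on $W$. Put $X\coloneqq\lceil M^{2/7}\rceil$ and define $L,D,T$ by \eqref{params}. By \eqref{regular} and Lemma \ref{quiet}, there is $c\in[X,2X]$ such that
$$R\coloneqq[1,c]\times[c,3M]$$
is $L$-regular and $\{0,\dots,D\}$-valued. Let $\Phi$ be its envelope. We call $n\in[M,2M]$ \emph{good} if the following two conditions hold.
\begin{itemize}
\item[(G1)] $\Phi(l,n-4X^2)=\Phi(l,n+X)$ for every $l\le c$.
\item[(G2)] For every $l\in(W,2X]$, none of the first $l$ diagonals contains a run of $\lceil l^{1/4}\rceil$ zeroes whose last location has $r\in[n-l^2,n]$.
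\end{itemize}

For each $l$, the function $\Phi(l,\cdot)$ has at most $D$ jumps. So (G1) fails for $O(X^3D)=O(M^{20/21})$ values of $n$. By \eqref{runs}, (G2) fails for at most
$$\sum_{l>W}l(l^2+1)\cdot2CMl^{-25}\ll M/W$$
values of $n$. Since $W$ can be taken arbitrarily large, Theorem \ref{thm-rows} will follow once we show that $A(1,n)=1$ for every good $n$.

Fix a good $n$, and put $S_l\coloneqq[1,l]\times[n-l^2,n]$. Call a pair $(l,q)$, with $1\le l\le2X$ and $q\ge1$, \emph{tight} if
$$\nabla(l,n,X)\text{ is $q\Z$-valued}\qquad\text{and}\qquad S_l\text{ is $\{0,\dots,q\}$-valued}.$$

\begin{lemma}[Descent]\label{descent}
If $(l,q)$ is tight and $l>W$, then there is a tight pair $(l',d)$ with $l'<l$.
\end{lemma}

\begin{proof}
Since $n\ge40X$, Lemma \ref{raise} gives $q\le l^{1/3}$. Put $L'\coloneqq\lceil l^{1/4}\rceil$ and $K\coloneqq4qL'$. By (G2), the rectangle $S_l$ is $L'$-regular. Its envelope $\Psi$ takes values in $[1,q]$, because $A(1,n)$ is odd. The $q+1$ locations
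$$w_j\coloneqq(l-jL',\ n-l^2+jK),\qquad0\le j\le q,$$
lie in $S_l$. So $\Psi(w_j)=\Psi(w_{j+1})=d$ for some $j<q$ and some $d\ge1$. Write $w_{j+1}=(l',y)$. By Lemma \ref{plateau}, the triangle
$$\nabla'\coloneqq\nabla(l',y,y-l'-K+2L')$$
is $d\Z$-valued.

Consider the locations $(l,y-i)$ with $0\le i<L'$. They lie in both $S_l$ and $\nabla(l,n,X)$, so their values are in $\{0,q\}$. By (G2), one of these values is $q$. They also lie in $\nabla'$, since
$$(l-l')+3L'=(j+4)L'\le K.$$
Hence $d\mid q$. Applying Lemma \ref{hull} to $\nabla'\cup\nabla(l,n,X)$, we find that $\nabla(l',n,X)$ is $d\Z$-valued.

Finally, $l^2-(l')^2\ge l(j+1)L'\ge jK$, as $l\ge4q$. So $S_{l'}$ lies in the cone of $w_j$, and is $\{0,\dots,d\}$-valued. Thus $(l',d)$ is tight.
\end{proof}

\subsection{Conclusion of the argument}

Since $A(1,3M)$ is odd, we may apply Proposition \ref{local} to $R$ and $n$. We obtain $\lambda\le2X$, $\rho\in[n,n+X]$ and $q\ge1$ such that $\nabla(\lambda,n,X)\subset\nabla(\lambda,\rho,T)$ is $q\Z$-valued. By (G1),
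$$\Phi(\lambda,n-4X^2)=\Phi(\lambda,n+X)\le\Phi(\lambda+L,\rho-L)=q.$$
So $(\lambda,q)$ is tight.

By Lemma \ref{descent}, there is then a tight pair $(l,q_*)$ with $l\le W$. In particular, $\nabla(W,n,X)$ is $q_*\Z$-valued. By Lemma \ref{raise}, we have $q_*\le W^{1/3}$, and $\nabla(W,n,W)$ is $q_*\Z$-valued. As $M$ is large in terms of $W$, Lemma \ref{shiu-lemma} forces $q_*\le2$.

The odd number $A(1,n)$ is a value of $S_l$, so it is at most $2$. Hence $A(1,n)=1$, and Theorem \ref{thm-rows} follows. \qed

\begin{remark}[The exceptional set]\label{limit-rem}
One expects runs of zeroes of length about $\log M$ on the second diagonal. For (G2) to hold for every $n$, we would then need $W$ to be at least a power of $\log M$. But Lemma \ref{shiu-lemma} requires a string of more than $W$ congruent primes among the first $M$ primes, and the strings supplied by Maynard \cite{maynard} have length of order $\log\log M$. This is the main obstacle to treating all large $n$ by this argument.
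\end{remark}

\section{Proof of Theorem \ref{thm-dilates}}\label{dilates-sec}

\subsection{Isolated jumps}

We write $|E|$ for the Lebesgue measure of a set $E$ of reals. The next lemma bounds the measure of any event that is destroyed when one term $\lfloor\alpha n\rfloor$ increases by one while certain others stay fixed.

\begin{lemma}[Isolated jumps]\label{jumps}
Let $S\subset[1,x]$ be a set of $P\ge1$ integers, and let $B\ge1$. For each $n\in S$, let $C_n\subset[1,n-1]$ be a set of at most $B$ integers. Say that $n$ \emph{separates} two reals $\alpha<\alpha'$ if
$$\lfloor\alpha'n\rfloor=\lfloor\alpha n\rfloor+1\qquad\text{and}\qquad\lfloor\alpha'm\rfloor=\lfloor\alpha m\rfloor\quad\text{for all }m\in C_n.$$
Let $E$ be a measurable subset of a unit interval, no two points of which are separated by any $n\in S$. Then for every $\eps>0$,
$$|E|^4\ll_\eps Bx^{4+\eps}P^{-5}.$$
\end{lemma}

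\begin{proof}
We allow $\eps$ to change from line to line. We may assume that $BP^3\ge x^2$, since otherwise $Bx^4P^{-5}\ge1$.

Let $x^{-4}\le v\le1/x$. Let $Z(\alpha)$ be the number of reduced fractions $b/n$ with $n\in S$ in the interval $(\alpha,\alpha+v]$. This function has period one and mean
$$\mu=v\sum_{n\in S}\varphi(n)\gg vP^2x^{-\eps}.$$
Its Fourier coefficient at $h\ne0$ has modulus at most $\min(v,1/|h|)\,|\sum_{n\in S}c_n(h)|$, where $c_n$ is the Ramanujan sum. We have $|c_n(h)|\le\gcd(n,h)$ and
$$\sum_{n\le x}\gcd(n,h)\le\sum_{e\mid h}e\cdot\frac xe\ll x|h|^{\eps}.$$
By Parseval's identity, the variance of $Z$ is $O(vx^{2+\eps})$. By Chebyshev's inequality, $Z>\mu/2$ outside a set of measure $O(x^{2+\eps}/(vP^4))$ in each period.

Let $Y(\alpha)$ be the number of quadruples $(n,m,b,b')$ with $n\in S$, $m\in C_n$ and $\gcd(b,n)=1$, such that both $b/n$ and $b'/m$ lie in $(\alpha,\alpha+v]$. As $m<n$, these two fractions are distinct. So $bm-b'n$ is a non-zero multiple of $g\coloneqq\gcd(m,n)$, of absolute value less than $vmn$. There are at most $2vmn/g$ such multiples, and each arises from $g$ pairs $(b,b')$ with $0\le b<n$. Each pair is counted for a set of $\alpha$ of measure at most $v$. Hence the mean of $Y$ is at most $2v^2x^2BP$. By Markov's inequality, $Y<\mu/2$ outside a set of measure $O(vBx^{2+\eps}/P)$ in each period.

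If $Z(\alpha)>Y(\alpha)$, then for some $n\in S$ the interval $(\alpha,\alpha+v]$ contains a multiple of $1/n$ but no multiple of $1/m$ with $m\in C_n$. It contains only one multiple of $1/n$, since $v\le1/n$. So $n$ separates $\alpha$ and $\alpha+v$. We conclude that
\begin{equation}\label{shift}
|E\cap(E-v)|\ll x^{2+\eps}\left(\frac1{vP^4}+\frac{vB}{P}\right).
\end{equation}

Now put $V\coloneqq1/\lceil B^{1/2}P^{3/2}\rceil\le1/x$, and split the unit interval into intervals $I$ of length $V$. By the Cauchy--Schwarz inequality,
$$\int_0^V|E\cap(E-v)|\,dv\ge\frac12\sum_I|E\cap I|^2\ge\frac V2|E|^2.$$
The range $v<x^{-4}$ contributes at most $x^{-4}\le P^{-4}$ to the integral. Using \eqref{shift} on the rest, we obtain
$$|E|^2\ll x^{2+\eps}\left(\frac1{VP^4}+\frac{VB}P\right)\ll x^{2+\eps}B^{1/2}P^{-5/2},$$
as required.
\end{proof}

\subsection{Conclusion of the argument}

We may restrict $\alpha$ to a unit interval $(k,k+1]$, and allow constants to depend on $k$ and on the sequence $s_n$. Let $M$ be large. Let $F_M$ be the set of $\alpha$ for which $A(1,N)\ge2$ for some $N\in[M,2M]$. We claim that
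\begin{equation}\label{failure}
|F_M|\ll M^{-0.001}.
\end{equation}

Put $x\coloneqq s_{2M+1}\ll M^{1.005}$. Choose an integer $D\ll M^{0.005}$ that bounds $a_1,\dots,a_{2M}$ for every $\alpha$ in our interval. Let $Q$ be the power of two with $M^{15/16}\le Q<2M^{15/16}$, and put
$$L\coloneqq3Q,\qquad T\coloneqq4D^3L\ll M^{0.9525}.$$
If $\alpha\in F_M$, then by Theorem \ref{thm-rigid} one of the following two cases occurs.

\emph{Case 1: a row of the array of $a_1,\dots,a_{2M}$ contains $3Q$ consecutive zeroes.} This row and the next $Q-1$ rows each contain $2Q$ consecutive zeroes. So there are integers $m\ge1$ and $u\ge0$, with $(u+m+1)Q\le2M+1$, such that $\alpha$ lies in the set
$$E_{m,u}\coloneqq\{\alpha: A(l,l+mQ-1)\text{ is even for all }uQ<l\le(u+1)Q\}.$$
The recurrence \eqref{recur} is linear modulo $2$, and $(1+z)^{mQ}\equiv(1+z^Q)^m\pmod2$. Hence
$$A(l,l+mQ-1)\equiv\sum_{t=0}^m\binom mt\lfloor\alpha s_{l+tQ}\rfloor\pmod2.$$
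This parity changes if $\lfloor\alpha s_{l+mQ}\rfloor$ increases by one and the other terms stay fixed. So Lemma \ref{jumps} applies to $E_{m,u}$, with $S$ the set of the $Q$ numbers $n=s_{l+mQ}$, and with $C_n=\{s_{l+tQ}:0\le t<m\}$. Here $B\ll M^{1/16}$, and we get
$$|E_{m,u}|^4\ll M^{1/16+4.02-75/16+\eps}\ll M^{-0.6}.$$
There are $O(M^{1/8})$ pairs $(m,u)$, so this case contributes $O(M^{-0.025})$.

\emph{Case 2: for some $2\le q\le D$, the number $\alpha$ lies in the set}
$$E_q\coloneqq\{\alpha: q\mid A(r-T,r)\text{ for all }2T<r\le M-T\}.$$
Suppose that $\lfloor\alpha s_{r+1}\rfloor$ increases by one, while $\lfloor\alpha s_j\rfloor$ stays fixed for $r-T\le j\le r$. Then $a_r$ increases by one, and $a_{r-T},\dots,a_{r-1}$ stay fixed. For an integer $w$, the map $y\mapsto|y-w|$ sends consecutive integers to consecutive integers. By induction on the depth, $A(r-T,r)$ therefore changes by exactly one, so it cannot remain a multiple of $q$.

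Thus Lemma \ref{jumps} applies to $E_q$, with $S$ the set of the $M-3T$ numbers $n=s_{r+1}$, and with $C_n=\{s_{r-T},\dots,s_r\}$. Here $B=T+1$, and we get
$$|E_q|^4\ll M^{0.9525+4.02-5+\eps}\ll M^{-0.024}.$$
Summing over $q$, this case contributes $O(M^{0.005-0.006})$. This proves \eqref{failure}.

Let $M$ run over the powers of two. By \eqref{failure} and the Borel--Cantelli lemma, almost every $\alpha$ lies in only finitely many $F_M$. This is the first assertion of the theorem.

For the second, membership of $F_M$ depends only on the integers $\lfloor\alpha s_j\rfloor$ with $j\le2M+1$. So $F_M$ is a disjoint union of $O(M^3)$ intervals $I$. With $\sigma\coloneqq0.9999$, H\"older's inequality and \eqref{failure} give
$$\sum_I|I|^\sigma\ll M^{3(1-\sigma)-0.001\sigma}.$$
The exponent is negative, so these quantities are summable over the powers of two. Hence the exceptional set has Hausdorff dimension at most $\sigma$. \qed

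\begin{thebibliography}{99}

\bibitem{bcz} R. N. Bhat, C. Cobeli, A. Zaharescu, \emph{On quasi-periodicity in Proth--Gilbreath triangles}, arXiv:2307.11776.

\bibitem{chase} Z. Chase, \emph{A random analogue of Gilbreath's conjecture}, Math. Ann. \textbf{388} (2024), 2611--2625.

\bibitem{cht} Z. Chase, Z. Hunter, T. Tao, \emph{Gilbreath's conjecture: a Cram\'er random model and a deterministic analysis}, arXiv:2607.08712.

\bibitem{eppstein} D. Eppstein, \emph{Anti-Gilbreath sequences}, blog post, 2011.

\bibitem{guy} R. K. Guy, \emph{Unsolved Problems in Number Theory}, 3rd ed., Springer, 2004.

\bibitem{hb} D. R. Heath-Brown, \emph{The differences between consecutive primes, III}, J. London Math. Soc. (2) \textbf{20} (1979), 177--178.

\bibitem{maynard} J. Maynard, \emph{Dense clusters of primes in subsets}, Compos. Math. \textbf{152} (2016), 1517--1554.

\bibitem{odlyzko} A. M. Odlyzko, \emph{Iterated absolute values of differences of consecutive primes}, Math. Comp. \textbf{61} (1993), 373--380.

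\bibitem{pf} M. E. Perez Ibarra, J. Flores Rodriguez, \emph{Gilbreath's conjecture for a sieved random set: Granville's model}, arXiv:2612.17568.

\bibitem{salvia} R. Salvia, \emph{Pseudorandomness in 0's and 2's distribution in the iterated absolute differences of primes}, arXiv:1308.3113.

\bibitem{shiu} D. K. L. Shiu, \emph{Strings of congruent primes}, J. London Math. Soc. (2) \textbf{61} (2000), 359--373.

\bibitem{stadlmann} J. Stadlmann, \emph{On the mean square gap between primes}, arXiv:2212.10867.

\bibitem{mathworld} E. W. Weisstein, \emph{Gilbreath's conjecture}, MathWorld, \url{https://mathworld.wolfram.com/GilbreathsConjecture.html}.

\end{thebibliography}

\end{document}
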